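# Identity types and retracts without Cauchy completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** North proved that, in a Cauchy complete category, closing the display maps of a model of type theory under retracts gives another model. We remove Cauchy completeness. Every model of Σ- and Id-types has a largest extension, inside its Cauchy completion, on which the retracts of display maps again model Σ- and Id-types. We characterize when this extension is the whole completion, and show by example that it need not be. For every model with Π-types, natural numbers and function extensionality, the whole completion has propositional identity types. A second example shows that, for Π-types, enlarging the category cannot be avoided.

## 1. Introduction

A *clan* $(\mathcal C,\mathcal D)$ is a display map category modelling Σ-types. Thus $\mathcal C$ has a terminal object, and the class $\mathcal D$ of *displays* contains all isomorphisms and all maps to the terminal object. It is closed under composition, and all pullbacks of displays exist and are displays. A map is *anodyne* if it has the left lifting property against displays.

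A *tribe* is a clan modelling Id-types in the sense of [N1], recalled in §2. A clan *has Π-types* if the dependent product $\Pi_fg$ of any two composable displays exists and is a display. Write $\overline{\mathcal D}$ for the retract closure of $\mathcal D$ in $\mathcal C$. Categories are small relative to some universe.

### Previous results

North [N1, Theorem 5.12] proved the following. If $\mathcal C$ is Cauchy complete and $(\mathcal C,\mathcal D)$ is a tribe with functorial Id-types, then so is $(\mathcal C,\overline{\mathcal D})$, and Π-types are inherited. She removed functoriality in [N3, Proposition 2.5.9]. In [N2] she characterized the weak factorization systems that model Σ- and Id-types on a finitely complete category. In all these results $\mathcal C$ is Cauchy complete.

For other categories one can split the idempotents. Taylor obtained Σ- and Π-types this way for models of the λ-calculus (see [H, Corollary 3.12]). Moss [M] gave general sufficient conditions for type formers to exist after splitting idempotents. Shulman [S1] used natural numbers and function extensionality to split sufficiently coherent idempotents up to homotopy.

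### New results

Let $\mathcal K$ be the Cauchy completion of $\mathcal C$, and let $\mathcal R$ be the class of retracts in $\mathcal K$ of maps in $\mathcal D$. Call a full subcategory $\mathcal C\subseteq\mathcal E\subseteq\mathcal K$ *admissible* if $(\mathcal E,\mathcal R|_{\mathcal E})$ is a tribe. Note that $\mathcal R|_{\mathcal C}=\overline{\mathcal D}$.

We use the following conditions on a tribe with Π-types.

* A display $\pi$ is *contractible* if it has a section $w$ with $w\pi$ fibrewise homotopic to the identity. *Function extensionality* says that each $\Pi_f$ preserves contractible displays [U, §4.9].
* *Strict function extensionality* says that each $\Pi_f$ preserves anodyne maps between displays. This is Joyal's axiom for a π-tribe [J, Definition 3.8.1].
* A *natural numbers type* is an object $N$, with zero and successor, having the following property. For every display $E\to\Gamma\times N$, every $z:\Gamma\to E$ over $(1,0)$ and every $s:E\to E$ over $1\times\mathrm{suc}$, there is a section $x$ with $x(\gamma,0)=z(\gamma)$ and $x(\gamma,n+1)=s\,x(\gamma,n)$. It is *strict* if $x$ is unique, as holds for a natural numbers object.

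**Theorem A.** *Let $(\mathcal C,\mathcal D)$ be any tribe.*

1. *There is a largest admissible subcategory $\mathcal C^+$. Its displays are the whole right class of a weak factorization system. The inclusion $\mathcal C\to\mathcal C^+$ preserves pullbacks of displays and Id-types.*
2. *Suppose that $\mathcal C$ has Π-types, and that either $\mathcal C^+=\mathcal K$ or strict function extensionality holds. Then $\mathcal C^+$ has Π-types, and the inclusion preserves them.*
3. *$\mathcal C^+=\mathcal K$ if and only if every idempotent $e:X\to X$ of $\mathcal C$ lifts to an idempotent on some path object of $X$ in $\mathcal C$, compatibly with reflexivity and endpoints. This holds if $\mathcal C$ is Cauchy complete, or has finite hom-sets, or has functorial Id-types. In the last case $\mathcal K$ has functorial Id-types.*

North's theorem, with or without functoriality, is the special case $\mathcal C=\mathcal K$.

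**Theorem B.** *Let $(\mathcal C,\mathcal D)$ be a tribe with Π-types, a natural numbers type and function extensionality. Then $(\mathcal K,\mathcal R)$ has Σ-types, Π-types and propositional Id-types. If the natural numbers and function extensionality are strict, then $(\mathcal K,\mathcal R)$ has Id-types in North's sense, so $\mathcal C^+=\mathcal K$.*

"Propositional" means that the computation rule holds up to a path, as in [B]; §5 gives the definition. The first assertion applies to the syntactic category of homotopy type theory with η-rules. It assumes nothing about idempotents or functoriality.

**Theorem C.** *There is a tribe for which $(\mathcal K,\mathcal R)$ does not have Id-types, even propositional ones. In particular $\mathcal C^+\neq\mathcal K$, and no choice of Id-types in $\mathcal C$ is functorial.*

The last theorem describes what happens if $\mathcal C$ is not enlarged.

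**Theorem D.** *For a tribe $(\mathcal C,\mathcal D)$, let $\mathcal D^\sharp$ consist of the maps in $\overline{\mathcal D}$ all of whose pullbacks exist in $\mathcal C$.*

1. *$(\mathcal C,\mathcal D^\sharp)$ is a tribe. It is the largest tribe structure on $\mathcal C$ with the same anodyne maps as $\mathcal D$.*
2. *There is a tribe with functorial Id-types, Π-types and strict function extensionality for which $\mathcal D^\sharp=\overline{\mathcal D}$, but $(\mathcal C,\overline{\mathcal D})$ does not have Π-types.*

By D(1), a weak factorization system on an arbitrary category has just one class that needs testing as a model of Σ- and Id-types. This reduction was the motivation of [N1].

Section 2 adapts standard arguments from [GG, S2, J]. I claim no novelty for Lemma 3.1, or for the idea that lifting idempotents suffices in A(3). These belong to the subject of [M], whose full text I have not compared with this paper.

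## 2. Singletons and path objects

In this section we work in an arbitrary clan. We describe pullbacks and dependent products by generalized elements. Every equation is an equality of morphisms.

A map $j$ is *weakly anodyne* if every commutative square from $j$ to a display has a diagonal making the lower triangle commute. Anodyne and weakly anodyne maps are each closed under composition and retracts. By pulling back the display, it suffices in either definition to test squares whose bottom map is an identity.

A *singleton* over $T$ is a display $\pi:Z\to T$ with a section $w$, its *point*, such that the base change of $w$ along every $T'\to T$ is anodyne. *Weak singletons* are defined in the same way using weakly anodyne maps. Both kinds are closed under base change, composition, and retracts among pointed displays.

Given a display over the total space of a singleton, a section prescribed at the point extends to a section everywhere. We call this *induction*.

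A *path object* for a display $f:A\to B$ is a factorization of its diagonal
$$A\xrightarrow{\rho}P\xrightarrow{\epsilon=(\epsilon_0,\epsilon_1)}A\times_BA$$
in which the *endpoint map* $\epsilon$ is a display and $(\epsilon_0,\rho)$ is a singleton. It is an *Id-type* if $(\epsilon_1,\rho)$ is also a singleton. A tribe is a clan in which every display has an Id-type; this is the definition in [N1].

Write $\mathrm{Id}_f(a,a')$ for the fibres of $\epsilon$ and $\mathrm{refl}_a$ for $\rho a$. A path object for an object $A$ means one for $A\to1$. Path objects and Id-types are stable under base change in $B$.

A *path structure* on $Z$ is a singleton $(\tilde\pi:\tilde Z\to Z,\tilde w)$ together with a map $t:\tilde Z\to Z$ such that $t\tilde w=1$. Given $u,v:U\to Z$, a *homotopy* from $u$ to $v$ is a map $h:U\to\tilde Z$ with $\tilde\pi h=u$ and $th=v$. It is *constant on* $j$ if $hj=\tilde wuj$.

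For a display $q:E\to Z$, induction gives a *transport* map
$$\tau:E\times_Z\tilde Z\to E\quad\text{over }t,\qquad\tau(x,\tilde wqx)=x.$$
If $\tilde Z$ is only a weak singleton, $\tau$ still exists, without the last equation.

**Lemma 2.1.** *Let $j:T\to Z$, $j':T\to Z'$, $\varphi:Z'\to Z$ and $\psi:Z\to Z'$ satisfy $\varphi j'=j$. Let $h$ be a homotopy from $\varphi\psi$ to $1_Z$.*

1. *If $j'$ is weakly anodyne, so is $j$. Here $\tilde Z$ need only be a weak singleton.*
2. *If $j'$ is anodyne, $\psi j=j'$, and $h$ is constant on $j$, then $j$ is anodyne.*

*If $j,j'$ are sections of displays over $T$ and $\varphi,\psi,t$ lie over $T$, the same statements hold for weak singletons and singletons, respectively.*

*Proof.* Let $E\to Z$ be a display, and let $x:T\to E$ lie over $j$. Lifting $j'$ gives $x':Z'\to E$ over $\varphi$. Then $\tau(x'\psi,h)$ is a section of $E\to Z$. In case (2) we can take $x'j'=x$, and this section extends $x$. For the last assertion, all the data are stable under base change in $T$. ∎

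**Lemma 2.2.**

(a) *If $k$ and $kj$ are anodyne, so is $j$.*

(b) *If $B$ has a path object, every map $A\to B$ factors as an anodyne map followed by a display. This display is a composite of pullbacks of the endpoint map and of $A\to1$.*

(c) *If every object is a retract of one with a path object, then anodyne maps are stable under pullback along displays (the Frobenius property).*

(d) *Suppose Frobenius holds and $B$ has a path object. Then every anodyne section of a display over $B$ makes it a singleton.*

(e) *If every object has a path object, the clan is a tribe. Every factorization of the diagonal of a display as an anodyne map followed by a display is then an Id-type.*

*Proof.* (a) Lifting against a map to $1$ gives $k$ a retraction. Hence $j$ is a retract of $kj$.

(b) Use $A\to A\times_BP\to B$, where the pullback is along $\epsilon_0$ and the second map is given by $\epsilon_1$. The first map is a base change of $\rho$. The second is a pullback of $\epsilon$ followed by the projection $A\times B\to B$.

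(c) For each $B$ choose $i:B\to Y$ and $r:Y\to B$ with $ri=1$, where $Y$ has a path object. Give $B$ the path structure
$$\tilde B=\{(b,y,\gamma):\gamma\in\mathrm{Id}_Y(ib,y)\},\qquad t(b,y,\gamma)=ry.$$
Two maps into $B$ that agree on an anodyne map are joined by a homotopy constant on it. To see this, lift against the endpoint map of $Y$.

Now let $j:A\to B$ be anodyne, let $p:E\to B$ be a display, and let $k:j^*E\to E$ be the pullback of $j$. Choose a retraction $s$ of $j$ and a homotopy $h$ from $1$ to $js$, constant on $j$. The map $x\mapsto\tau(x,hpx)$ factors as $ks'$, with $s'k=1$.

The map $\tau$ and the first projection agree on the anodyne map $E\to E\times_B\tilde B$. Let $H$ be a homotopy from the former to the latter, constant on that map. Then $x\mapsto H(x,hpx)$ is a homotopy from $ks'$ to $1$, constant on $k$. Apply Lemma 2.1(2) with $j'=1$, $\varphi=k$ and $\psi=s'$.

(d) We show that an anodyne map $j:U\to V$ between displays over $B$ stays anodyne under any base change $\sigma$. Factoring $\sigma$ by (b), it suffices to treat base change along a display and along an anodyne map.

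The first case is Frobenius. In the second, Frobenius makes $\sigma^*U\to U$ and $\sigma^*V\to V$ anodyne, so (a) applies to $\sigma^*j$.

(e) Such factorizations exist by (b). Both $\epsilon_0$ and $\epsilon_1$ are displays with the anodyne section $\rho$. Apply (c) and (d). ∎

## 3. The Cauchy completion

Identify $\mathcal K$ with the category of retracts of representable presheaves on $\mathcal C$. The Yoneda embedding preserves existing pullbacks and dependent products.

**Lemma 3.1.** *If $(\mathcal C,\mathcal D)$ is a clan, so is $(\mathcal K,\mathcal R)$. Anodyne maps, singletons and their weak versions in $\mathcal C$ remain such in $\mathcal K$. If $\mathcal C$ has Π-types, so does $\mathcal K$, and they are computed in presheaves.*

*Proof.* Let $\mathcal D'$ consist of the presheaf pullbacks of maps in $\mathcal D$ along maps with domain in $\mathcal K$. For $B\in\mathcal K$ choose $i:B\to Y$ and $r:Y\to B$ with $Y\in\mathcal C$ and $ri=1$. If $f:A\to B$ is in $\mathcal D'$, then $r^*f\in\mathcal D$, and $f$ is both a retract and a pullback of $r^*f$. Thus $A\in\mathcal K$ and $\mathcal D'\subseteq\mathcal R$.

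Similarly, base change along $r$ turns a composable pair $W\to A\to B$ in $\mathcal D'$ into a composable pair in $\mathcal D$. Base change along $i$ recovers the original pair. Hence $\mathcal D'$ is closed under composition. By Beck–Chevalley it is also closed under Π if $\mathcal D$ is.

Every map in $\mathcal R$ is a retract, *over its codomain*, of a map in $\mathcal D'$: pull back the ambient display along the inclusion of codomains. It follows that pullbacks of maps in $\mathcal R$ exist in $\mathcal K$ and lie in $\mathcal R$. Clearly $\mathcal R$ contains the isomorphisms and the maps to $1$.

Let $g:W\to A$ and $f:A\to B$ be such retracts of $g':W'\to A$ and $f':A'\to B$ in $\mathcal D'$. Let $u:A\to A'$ and $s:A'\to A$ be the inclusion and retraction. Then $fg$ is a retract of $f'\circ s^*g'$, so $fg\in\mathcal R$. Precomposition with $s$ and $u$ shows that
$$\Pi_fg'\text{ is a retract over }B\text{ of }\Pi_{f'}s^*g',\text{ naturally in }g'.\tag{1}$$
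Since $\Pi_fg$ is a retract of $\Pi_fg'$, the claim about Π-types follows.

Finally, both lifting properties pass from $\mathcal D$ to its retracts. The base change of a point along $b:B\to T$ is a retract of its base change along $br:Y\to T$. This proves the remaining claims. ∎

From now on $(\mathcal C,\mathcal D)$ is a tribe. Its Id-types are Id-types in $\mathcal K$, so **Frobenius holds in $\mathcal K$** by Lemma 2.2(c).

**Lemma 3.2.** *If $\mathcal C$ has function extensionality, then $\Pi_f$ sends singletons of $\mathcal K$ to weak singletons, for every $f\in\mathcal R$. Under strict function extensionality it sends them to singletons.*

*Proof.* First work in $\mathcal C$. The strict case follows from Lemma 2.2(d).

For the other case, a singleton is contractible, by lifting its point against its endpoint map. Conversely, a contractible display with any section $w$ is a weak singleton. Indeed, contractibility is stable under base change, and an element over $w$ can be transported back to the centre of contraction and then to any point. This proves the claim in $\mathcal C$.

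Now let $(\pi:E\to A,w)$ be a singleton of $\mathcal K$. It is a retract over $A$ of a pullback $E'$ of some $d\in\mathcal D$. Induction gives paths in $\mathrm{Id}_d(w\pi x,x)$ for $x\in E$, equal to refl at the point. These make $E$ a pointed retract of
$$\{(a,x,\gamma):x\in E'_a,\ \gamma\in\mathrm{Id}_d(wa,x)\},$$
which is a pullback of a singleton of $\mathcal C$.

By (1) and the base change argument in Lemma 3.1, $\Pi_fE$ is a pointed retract of a pullback of a dependent product, formed in $\mathcal C$, of a singleton of $\mathcal C$. The result follows. ∎

## 4. Proofs of Theorems A and D(1)

### Proof of A(1)

Call a class $\mathcal G\subseteq\mathcal R$ *hereditary* if each member has a path object in $\mathcal K$ whose endpoint map lies in $\mathcal G$. Let $\mathcal H$ be the union of all hereditary classes. It is hereditary and contains $\mathcal D$. It also contains every map in $\mathcal R$ that has a path object with endpoint map in $\mathcal H$.

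The pullbacks of members of $\mathcal H$ form a hereditary class, so $\mathcal H$ is stable under pullback.

It is also closed under composition. Given $g:W\to A$ and $f:A\to B$ in $\mathcal H$, put
$$\mathrm{Id}_{fg}(x,x')=\{(\gamma,\delta):\gamma\in\mathrm{Id}_f(gx,gx'),\ \delta\in\mathrm{Id}_g(\tau(x,\gamma),x')\}.$$
Over $x$, the total space is a composite of two singletons, with variables $(gx',\gamma)$ and $(x',\delta)$. So this is a path object. Its endpoint map is a composite of two members of $\mathcal H$. Thus such composites form a hereditary class.

Define $\mathcal C^+$ to be the full subcategory of objects $A$ for which $A\to1$ is in $\mathcal H$. It contains $\mathcal C$. It also contains the domain of every map in $\mathcal H$ whose codomain is in $\mathcal C^+$.

**Claim.** *Every $f:A\to B$ in $\mathcal R$ with $A,B\in\mathcal C^+$ lies in $\mathcal H$.*

By Lemma 2.2(b), $f=mu$ with $u:A\to M$ anodyne and $m\in\mathcal H$. Choose a path object $P_m$ with endpoint map in $\mathcal H$. Let $P\to A\times_BA$ be its pullback along $u\times_Bu$. This last map is the composite
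$$A\times_BA\longrightarrow M\times_BA\longrightarrow M\times_BM.$$
Each factor is a pullback of $u$ along a map in $\mathcal R$, so $u\times_Bu$ is anodyne by Frobenius. By Frobenius again, $P\to P_m$ is anodyne.

The induced map $\rho:A\to P$ composes with $P\to P_m$ to give the anodyne map $\rho_mu$. Hence $\rho$ is anodyne by Lemma 2.2(a). Since $A$ has a path object, Lemma 2.2(d) shows that $P$ is a path object for $f$. Its endpoint map is in $\mathcal H$, which proves the claim.

Consequently $\mathcal C^+$ is closed under pullbacks of maps in $\mathcal R|_{\mathcal C^+}$, and contains a path object for each of its objects. It is a tribe by Lemma 2.2(e). Its displays are closed under retracts, so Lemma 2.2(b) and the retract argument give the weak factorization system. The preservation claims follow from Lemma 3.1.

Let $\mathcal E$ be any admissible subcategory. Its Cauchy completion is $\mathcal K$, and the retract closure of its displays is $\mathcal R$. Lemma 3.1, applied to $\mathcal E$, shows that $\mathcal R|_{\mathcal E}$ is hereditary. Hence $\mathcal E\subseteq\mathcal C^+$. ∎

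### Proof of A(2)

If $\mathcal C^+=\mathcal K$, use Lemma 3.1. Otherwise assume strict function extensionality. Consider the class of maps $\Pi_fg$ with $f:A\to B$ in $\mathcal R$ and $g:W\to A$ in $\mathcal H$. For elements $m,m'$ of $\Pi_fg$ over $b$, put
$$\mathrm{Id}(m,m')=\prod_{a\in A_b}\mathrm{Id}_g(ma,m'a).$$
Over $m$ the total space is $\prod_a\sum_{x\in W_a}\mathrm{Id}_g(ma,x)$, which is a singleton by Lemma 3.2. The endpoint map belongs to the same class, so the class is hereditary.

By the claim above, $\mathcal C^+$ is therefore closed under the Π-types of $\mathcal K$. ∎

### Proof of A(3)

Split $e$ in $\mathcal K$ as $ir$, with $i:A\to X$ and $ri=1$.

Suppose $e$ lifts to an idempotent on a path object. Splitting the lift gives a retract of that path object, and this retract is a path object for $A$. If all idempotents lift, Lemma 2.2(e) shows that $\mathcal K$ is a tribe.

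Conversely, suppose $\mathcal K$ is a tribe, and choose a path object $(P_A,\rho_A,\epsilon_A)$. Put
$$W=(X\times X)\times_{A\times A}P_A.$$
Factor $(\Delta,\rho_Ar):X\to W$ as an anodyne map $\rho':X\to P'$ followed by a map in $\mathcal R$. Let $r':P'\to P_A$ be the projection.

Since $\rho_A$ is anodyne, the map $((i\times i)\epsilon_A,1):P_A\to W$ lifts to $i':P_A\to P'$ with $i'\rho_A=\rho'i$. Then $r'i'=1$, so $e'=i'r'$ is idempotent. It lies over $e\times e$ and satisfies $e'\rho'=\rho'e$.

It remains to replace $P'$ by an object of $\mathcal C$. Write $P'$ as a retract over $X\times X$ of a display $E\to X\times X$ of $\mathcal C$, with inclusion $k$. Factor $k\rho'$ in $\mathcal C$ as an anodyne map $X\to P$ followed by a display $P\to E$. Then $P$ is a path object for $X$ by Lemma 2.2(e).

Lifting $\rho'$ against $P\to E$ makes $P'$ a retract of $P$, under $X$ and over $X\times X$. The composite $P\to P'\xrightarrow{e'}P'\to P$ is the required idempotent.

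If $\mathcal C$ is Cauchy complete, then $\mathcal C^+=\mathcal K$ by A(1). If hom-sets are finite, lift $e$ to an endomorphism of a path object by induction; some positive power of the lift is idempotent.

Finally, functorial Id-types lift idempotents and, by splitting, give functorial path objects for the objects of $\mathcal K$. The factorization in Lemma 2.2(b) is then functorial. Applying it to diagonals gives functorial Id-types by Lemma 2.2(e). ∎

### Proof of D(1)

By Lemma 2.2(b) and the retract argument, $\overline{\mathcal D}$ is the class of maps with the right lifting property against anodyne maps. Hence $\mathcal D^\sharp$ is closed under composition and pullback. It contains $\mathcal D$ and has the same anodyne maps.

The original path objects of objects therefore remain path objects, and Lemma 2.2(e) applies. Any other tribe structure with these anodyne maps lies in $\overline{\mathcal D}$, and its members have all pullbacks. So it lies in $\mathcal D^\sharp$. ∎

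## 5. Proof of Theorem B

A clan has *propositional Id-types* if the diagonal of each display $f$ factors as $\epsilon\rho$, with $\epsilon$ a display with fibres $\mathrm{Id}_f$, so that the following holds. Let $j:T\to Z$ be any base change of $\rho$, regarded as a section of either $\epsilon_0$ or $\epsilon_1$. For every display $q:E\to Z$ and every $x:T\to E$ over $j$, there are a section $J$ of $q$ and an element of $\mathrm{Id}_q(Jj,x)$.

Σ- and Π-types are supplied by Lemma 3.1. Every map in $\mathcal R$ is a pullback of a map in $\mathcal R$ with codomain in $\mathcal C$. It therefore suffices to treat $A\to Y$, where $X\to Y$ is a display of $\mathcal C$ and
$$A=\{x\in X:ex=x\}$$
for an idempotent $e$ over $Y$. We suppress $Y$.

Write $P(x,y)$ for the Id-type of $X\to Y$. Write $p\sim q$ for the Id-type of its endpoint map, and $\alpha\approx\beta$ for the next iterated Id-type. Induction gives
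$$u:P(x,y)\to P(ex,ey),\qquad u(\mathrm{refl}_x)=\mathrm{refl}_{ex}.$$
The map $u$ need not be idempotent. Following Shulman's construction [S1], which adapts one of Lurie, we take its sequential homotopy limit. For $a,b\in A$ and $x,y\in X$ define
$$Q(a,b)=\{(p_n,\alpha_n)_{n\in N}:\ p_n\in P(a,b),\ \alpha_n\in(up_{n+1}\sim p_n)\},$$
$$S(x,y)=\{(p_n,\beta_n)_{n\in N}:\ p_n\in P(x,y),\ \beta_n\in(p_n\sim p_{n+1})\}.$$
These families are built with Σ and Π, so they lie in $\mathcal R$. Over $a\in A$ consider
$$Z=\sum_{b\in A}Q(a,b),\qquad Z'=\sum_{y\in X}S(a,y).$$
Both are pointed by taking the other endpoint to be $a$ and every entry to be refl.

We show that $Z'$ and $Z$ are weak singletons, and that under the strict hypotheses they are singletons. Every auxiliary operation defined below by induction uses a finite composite of singletons of $\mathcal C$. It therefore satisfies its computation equation exactly, in both cases.

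### Step 1: $Z'$

Let $Z''$ consist of tuples $(a,y,p,(p_n,\gamma_n)_n)$ with $p,p_n\in P(a,y)$ and $\gamma_n\in(p\sim p_n)$. It is a singleton over $A$ extended by a product of singletons. By Lemma 3.2 it is a weak singleton, and a singleton in the strict case.

By induction define the following operations, each with value refl when its arguments are refl:

* $\gamma\cdot\beta\in(p\sim r)$, for $\gamma\in(p\sim q)$ and $\beta\in(q\sim r)$;
* $\gamma\backslash\delta\in(q\sim r)$, for $\gamma\in(p\sim q)$ and $\delta\in(p\sim r)$;
* $M(\gamma,\beta)\in\big(\gamma\backslash(\gamma\cdot\beta)\approx\beta\big)$.

Map $Z''\to Z'$ by putting $\beta_n=\gamma_n\backslash\gamma_{n+1}$. This preserves the point. Map $Z'\to Z''$ by
$$p=p_0,\qquad\gamma_0=\mathrm{refl},\qquad\gamma_{n+1}=\gamma_n\cdot\beta_n.$$
The recursion takes place in $\mathcal C$, with parameter object $\sum_{x,y}S(x,y)$. If $N$ is strict, uniqueness shows that this map also preserves the point.

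Form $\tilde Z'$ by adjoining to $Z'$ sequences $\beta'_n\in(p_n\sim p_{n+1})$ and $\kappa_n\in(\beta_n\approx\beta'_n)$. Let $t$ replace $\beta$ by $\beta'$. By Lemma 3.2, $\tilde Z'$ is a weak singleton over $Z'$, and a singleton in the strict case.

The elements $M(\gamma_n,\beta_n)$ give a homotopy from the composite $Z'\to Z''\to Z'$ to the identity. In the strict case it is constant on the point. Lemma 2.1 proves the assertion for $Z'$.

### Step 2: $Z$

For $\alpha\in(uq\sim p)$, $\eta\in(q\sim q')$ and $\theta\in(p\sim p')$, induction gives
$$\mathrm{tr}(\alpha,\eta,\theta)\in(uq'\sim p'),\qquad\mathrm{tr}(\alpha,\mathrm{refl},\mathrm{refl})=\alpha.$$

We define four more operations, with $x,y$ ranging over all of $X$.

* For $p,q\in P(x,y)$ and $\beta\in(p\sim q)$:
$$F\beta\in(u^2q\sim up).$$
* For $q\in P(x,y)$, $p\in P(ex,ey)$ and $\alpha\in(uq\sim p)$:
$$G\alpha\in(up\sim uq),\qquad H\alpha\in(u^2p\sim p).$$
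* For $r\in P(x,y)$, $q,p\in P(ex,ey)$, $\alpha'\in(ur\sim q)$ and $\alpha\in(uq\sim p)$:
$$L(\alpha',\alpha)\in\big(\mathrm{tr}(FG\alpha,H\alpha',H\alpha)\approx\alpha\big).$$

These types are well formed because $e^2=e$. For the last one, note that $FG\alpha\in(u^3q\sim u^2p)$ and $H\alpha'\in(u^2q\sim q)$.

Each list of arguments is a composite of singletons over $x\in X$. The three decompositions are
$$(y,p),(q,\beta);\qquad(y,q),(p,\alpha);\qquad(y,r),(q,\alpha'),(p,\alpha).$$
At the point, the target types of $F,G,H$ are all $\mathrm{refl}_{ex}\sim\mathrm{refl}_{ex}$. Define them by induction, with value refl there. Both sides of the target type of $L$ are then refl at the point, so $L$ can be defined in the same way.

Define $\varphi:Z'\to Z$ and $\psi:Z\to Z'$ over $A$ by
$$\varphi\big(y,(p_n,\beta_n)_n\big)=\big(ey,(up_n,F\beta_n)_n\big),$$
$$\psi\big(b,(p_n,\alpha_n)_n\big)=\big(b,(up_n,G\alpha_n)_n\big).$$
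Both preserve the points, and $\varphi\psi$ sends $(p_n,\alpha_n)_n$ to $(u^2p_n,FG\alpha_n)_n$.

Form $\tilde Z$ by adjoining to $Z$, in two stages, the sequences
$$p'_n\in P(a,b),\qquad\eta_n\in(p_n\sim p'_n),$$
$$\alpha'_n\in(up'_{n+1}\sim p'_n),\qquad\kappa_n\in\big(\mathrm{tr}(\alpha_n,\eta_{n+1},\eta_n)\approx\alpha'_n\big).$$
Each stage is a product of singletons, so Lemma 3.2 applies. Let $t$ return the primed sequences. The equation for tr gives $t\tilde w=1$.

A homotopy from $\varphi\psi$ to $1_Z$ is given by
$$p'_n=p_n,\qquad\eta_n=H\alpha_n,\qquad\alpha'_n=\alpha_n,\qquad\kappa_n=L(\alpha_{n+1},\alpha_n).$$
It is constant on the point. Lemma 2.1 proves the assertion for $Z$.

Both steps also apply with $b$ fixed and the first endpoint varying. One uses $\sum_{x\in X}S(x,b)$, the other singleton of $P$, and the same operations. In the strict case, therefore, $Q$ is an Id-type.

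### Step 3: the propositional computation rule

In the general case, Step 2 provides each map $q\in\mathcal R$ with a reflexive family $\mathrm{Id}_q$. It also shows that every $j:T\to Z$ occurring in the definition of propositional Id-types is a weakly anodyne section of some $\pi:Z\to T$.

Let $q:E\to Z$ be in $\mathcal R$, and let $x:T\to E$ lie over $j$. Choose $i:Z\to V$ and $r:V\to Z$ with $V\in\mathcal C$ and $ri=1$. Since $j$ is weakly anodyne, there is a family
$$c(z)\in\mathrm{Id}_V(ij\pi z,iz).$$
Here $\mathrm{Id}_V$ is the original Id-type in $\mathcal C$.

Let $\tau$ and $\tau'$ be forward and backward transport in $r^*E$ along its paths. For $\gamma\in\mathrm{Id}_V(v,v')$ and $y\in E_{rv'}$, induction on $(v,\gamma)$ gives an element of
$$\mathrm{Id}_q\big(\tau(\tau'(y,\gamma),\gamma),\,y\big).\tag{2}$$
Put
$$J(z)=\tau\big(\tau'(x\pi z,\ c(j\pi z)),\ c(z)\big).$$
This is a section of $q$. Taking $y=x$ and $\gamma=cj$ in (2) gives an element of $\mathrm{Id}_q(Jj,x)$. ∎

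## 6. Proof of Theorem C

We construct the opposite of the required tribe. Its objects are cell complexes with an operator that is strictly idempotent in degree $0$, but only idempotent up to homotopy in higher degrees. The obstruction is an Euler characteristic, in the spirit of Wall's finiteness obstruction [W].

### Cell complexes

Fix a field $k$. Let $\Lambda$ be the commutative differential graded algebra
$$\Lambda=k[t]\oplus k[t]h,\qquad|t|=0,\quad|h|=1,\quad h^2=0,\quad dh=t^2-t.$$
The projection $\Lambda\to k[t]/(t^2-t)$ is a surjective quasi-isomorphism. A dg $\Lambda$-module is *finite semifree* if it is obtained from $0$ by finitely many adjunctions of a free generator whose differential is an existing cycle.

Define a category $\mathcal M$ as follows. An object is a nonnegatively graded dg $\Lambda$-module $M$ with $hM_0=0$, together with a finite $k$-basis $S_M$ of $M_0$ that is closed under $t$. Necessarily $t^2=t$ on $S_M$. Morphisms are dg module maps sending basis elements to basis elements.

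Finite coproducts in $\mathcal M$ are direct sums. Idempotents split, by taking the images of the module and of its basis.

There are two kinds of cell attachment to an object $M$.

* A *$0$-cell* adds a direct summand in degree $0$ with basis $\{x,tx\}$, where $x\ne tx$.
* For $n\ge1$, an *$n$-cell* adds a free generator $y$ of degree $n$, with $dy$ a given cycle $z\in M_{n-1}$.

To extend a morphism $g:M\to M'$ over a $0$-cell is to choose an element of $S_{M'}$. To extend it over an $n$-cell is to choose $y'\in M'_n$ with $dy'=gz$.

A *cofibration* is a finite composite of cell attachments and isomorphisms. Pushouts of cofibrations exist, are cofibrations, and are computed on the underlying dg modules. Call $M$ a *complex* if $0\to M$ is a cofibration.

Let $\mathcal C$ be the opposite of the full subcategory of complexes, with the cofibrations as displays. This is a clan.

**Lemma 6.1.** *$\mathcal C$ is a tribe.*

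*Proof.* A morphism $g$ that is a surjective quasi-isomorphism, and is surjective on the bases, has the right lifting property against cofibrations. For $0$-cells this is surjectivity on bases. For higher cells it follows from surjectivity and the acyclicity of $\ker g$.

Every complex $M$ admits a surjective quasi-isomorphism $q:F\to M$, where $F$ is finite semifree with generators in degrees $\ge0$. We construct it cell by cell. For a $0$-cell, add the map $\Lambda x\to k\{x,tx\}$. For a higher cell, lift the attaching cycle to a cycle of $F$ and adjoin the same generator to $F$; this leaves the kernel unchanged.

Put
$$\mathrm{Cyl}(M)=\mathrm{Cone}\big((q,-q):F\to M\oplus M\big).$$
It is obtained from $M\oplus M$ by attaching cells of positive dimension. The fold map extends by zero to $\mathrm{Cyl}(M)\to M$. Each end inclusion $M\to\mathrm{Cyl}(M)$ is a cofibration with acyclic cokernel $\mathrm{Cone}(\pm q)$.

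For any map $M\to T$ of complexes, the inclusion $T\to T\sqcup_M\mathrm{Cyl}(M)$ has this same cokernel. Its retraction $T\sqcup_M\mathrm{Cyl}(M)\to T$ is therefore a quasi-isomorphism. Being a split epimorphism of $\mathcal M$, it is surjective, also on bases. So it has the right lifting property against cofibrations.

Thus $\mathrm{Cyl}(M)$ is a path object for $M$ in $\mathcal C$. Apply Lemma 2.2(e). ∎

### The invariant

Since idempotents split in $\mathcal M$, the category $\mathcal K^{\mathrm{op}}$ is the full subcategory of $\mathcal M$ on retracts of complexes.

On the homology of any dg $\Lambda$-module $V$, the operator $t$ is idempotent, because $dh+hd=t^2-t$ as operators. When the total homology is finite-dimensional, define
$$\delta(V)=\sum_n(-1)^n\big(\dim tH_n(V)-\dim(1-t)H_n(V)\big).$$
This is invariant under quasi-isomorphisms and additive in short exact sequences.

**Lemma 6.2.** *If $V$ is a retract of a finite semifree module, then $\delta(V)=0$.*

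*Proof.* For $c=0,1$ put $V^c=V\otimes_\Lambda\Lambda/(h,t-c)$. The natural map $V\to V^0\oplus V^1$ is a quasi-isomorphism. This holds for $\Lambda$, then for finite semifree modules by induction on generators, and then for their retracts. Hence $\delta(V)=\chi(V^1)-\chi(V^0)$, where $\chi$ is the Euler characteristic.

Now forget differentials. Each graded piece of $V/hV$ is a finitely generated projective $k[t]$-module, so it is free, of some rank $m_n$. Only finitely many $m_n$ are nonzero. Both $V^0$ and $V^1$ have dimension $m_n$ in degree $n$, so their Euler characteristics agree. ∎

If $M$ is a complex, then $M_0$ is a dg submodule and $M/M_0$ is finite semifree. This quotient is functorial in $M$. Therefore, for every retract $I$ of a complex,
$$\delta(I)=\delta(I_0)=\#\{s\in S_I:ts=s\}-\#\{s\in S_I:ts\ne s\}.\tag{3}$$

### The contradiction

Let $A=k$, concentrated in degree $0$, with one basis element fixed by $t$. It is a retract of the complex $k\{x,tx\}$, and $\delta(A)=1$.

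Suppose $(\mathcal K,\mathcal R)$ has propositional Id-types. The one for $A$ gives a factorization of the fold map in $\mathcal M$,
$$A\oplus A\longrightarrow I\longrightarrow A.$$
The first map is a retract of a cofibration. The second is opposite to a weakly anodyne map $\rho$ of $\mathcal K$.

**First, $\delta(I)=1$.** In $\mathcal K$ choose a split monomorphism $i:I\to M$ with $M\in\mathcal C$. The maps $i\rho\epsilon_0$ and $i$ agree on $\rho$. Weak lifting joins them by a map into the path object of $M$.

Back in $\mathcal M$, the two corresponding maps $M\to I$ extend over $\mathrm{Cyl}(M)$, so they agree on homology. The map $M\to I$ opposite to $i$ is a split epimorphism. Hence the composite $I\to A\to I$ induces the identity on homology. Since $A\to I\to A$ is the identity, $I\to A$ is a quasi-isomorphism.

**Second, $\delta(I)\ge2$.** Take a cofibration of which $A\oplus A\to I$ is a retract, and push it out along the retraction of its domain onto $A\oplus A$. This makes $I$ a retract, under $A\oplus A$, of an object obtained from $A\oplus A$ by attaching cells.

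Thus $S_I$ identifies with a $t$-closed subset of
$$\{*,*'\}\sqcup\{x_1,tx_1\}\sqcup\dots\sqcup\{x_m,tx_m\}$$
that contains the two fixed points $*$ and $*'$. Whenever it contains $x_l$, it also contains $tx_l$. Formula (3) gives $\delta(I)\ge2$.

This contradiction shows that $(\mathcal K,\mathcal R)$ has no propositional Id-types. By Theorem A(3), $\mathcal C$ has no functorial choice of Id-types. ∎

## 7. Proof of Theorem D(2)

We use constant families of vector spaces. The fibrewise dual category, and a similar dimension count for coproducts, appear in [LSV, §2].

An object of $\mathcal C$ is a pair $(X,V)$, with $X$ a nonempty finite set and $V$ a finite-dimensional $\mathbb F_2$-vector space. A morphism $(X,V)\to(Y,W)$ is a function $f:X\to Y$ together with linear maps $\phi_x:V\to W$ for $x\in X$.

The category is cartesian closed. Its terminal object is $(1,0)$, and
$$(X,V)\times(Y,W)=(X\times Y,\ V\oplus W),$$
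$$(Y,W)^{(X,V)}=\big((Y\times\mathrm{Hom}(V,W))^X,\ W^X\big).$$

Let $\mathcal D$ consist of the product projections, up to isomorphism. This is a clan, and exponentials supply its Π-types.

Its anodyne maps are exactly the split monomorphisms, since a retraction solves any lifting problem against a projection. Hence taking $\rho$ to be the diagonal and $\epsilon$ the identity gives functorial Id-types. An anodyne map between displays has a retraction over their base, and $\Pi_f$ preserves this retraction. So strict function extensionality holds.

**Pullbacks exist.** A map $(f,\phi):(X,V)\to(Y,W)$ in $\overline{\mathcal D}$ is a retract of a projection over $(Y,W)$. Therefore $f$ and every $\phi_x$ are surjective.

Given any map $(Z,U)\to(Y,W)$, the set $Z\times_YX$ is nonempty. For each of its elements, the corresponding vector space $U\times_WV$ has dimension
$$\dim U+\dim V-\dim W.$$
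Identifying all these spaces with one fixed space gives the pullback in $\mathcal C$. Thus $\mathcal D^\sharp=\overline{\mathcal D}$.

**A Π-type is missing.** Let $f:X\to Y$ be a surjection from a three-element set to a two-element set. Via its graph, $f$ is a retract over $Y$ of the projection $X\times Y\to Y$. So $f:(X,0)\to(Y,0)$ lies in $\overline{\mathcal D}$. Let $g:(X,\mathbb F_2)\to(X,0)$ be the projection.

Suppose $\Pi_fg$ exists, say $(Z,U)\to(Y,0)$. Apply its universal property to the inclusion $(\{y\},\mathbb F_2^n)\to(Y,0)$. Counting maps gives
$$|Z_y|\,2^{n\dim U}=2^{n|f^{-1}(y)|}\qquad(y\in Y,\ n\ge0).$$
Taking $n=0$ and then $n=1$ yields $\dim U=|f^{-1}(y)|$ for both $y$. The fibres have sizes $1$ and $2$, a contradiction. ∎

## 8. What is not settled

I do not know whether Π-types alone force $\mathcal C^+=\mathcal K$. Nor do I know whether the non-strict hypotheses of Theorem B suffice for the strict computation rule.
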